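\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{corgs}{Corollary GS}
\newtheorem*{thmis}{Theorem IS}
\newtheorem*{thmch}{Theorem C}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Optimal $5$-step nilpotent quadratic algebras\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Iyudu and Shkarin states that $\lceil n^2/3\rceil$ quadratic relations on $n$ generators can force $5$-step nilpotency, which matches the Golod--Shafarevich bound. Their proof rests on two machine computations of Gr\"obner bases. We give a proof by hand for every $n$ over every infinite field, and over every field for $n\geq130$. It misses finitely many pairs consisting of a small $n$ and a finite field, so it falls short of the full statement.
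\end{abstract}

\section{Introduction}

Let $\K$ be a field, $X=\{x_1,\dots,x_n\}$, and let $V$ be the span of $X$ in the free algebra $\K\langle X\rangle$. A \emph{quadratic algebra} is a quotient $R$ of $\K\langle X\rangle$ by relations taken from $V^2$. We put $d=\lceil n^2/3\rceil$ throughout.

\begin{definition}
A quadratic algebra $R$ is \emph{$k$-step nilpotent} if its component $R_k$ of degree $k$ vanishes.
\end{definition}

The inequality of Golod and Shafarevich \cite{gosh} has the following consequence, see \cite{popo}.

\begin{corgs}
A $5$-step nilpotent quadratic algebra with $n$ generators has at least $n^2/3$ relations.
\end{corgs}

The corresponding bound for $k=3$ is $n^2/2$, and Anick \cite{ani} showed that it is sharp. For $k=5$, Iyudu and Shkarin first treated multiples of $3$ over infinite fields \cite{na}. In \cite{ns1} they obtained the next result, which is asymptotically sharp and has an analogue for every $k$.

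\begin{thmch}[{\cite[Theorem 1.3]{ns1}}, $k=5$]
Let $n=a_1+a_2+a_3+a_4$ with integers $a_j\geq0$. Over any field there is a $5$-step nilpotent quadratic algebra with $n$ generators and $\max_j(a_1+\dots+a_j)(a_j+\dots+a_4)$ relations.
\end{thmch}

The exact statement is the main theorem of \cite{opt}.

\begin{thmis}
For all $\K$ and $n$, some $\K$-algebra with $n$ generators and $d$ quadratic relations is $5$-step nilpotent.
\end{thmis}

It is derived there by inflating two small algebras, whose nilpotency is read off from computer-generated Gr\"obner bases with $46$ and $102$ elements. We know of no other proof. Here we prove the following, using no result of \cite{opt}, and using Theorem~C only for $n=1,2,4$.

\begin{theorem}\label{main}
The conclusion of Theorem~{\rm IS} holds in each of these cases:
\begin{itemize}
\item[\rm(a)] $\K$ is infinite, or has more than $n^5$ elements;
\item[\rm(b)] $n\geq130$;
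\item[\rm(c)] $n\in\{1,2,4\}$, or $3\mid n$ and $(n,\K)\neq(3,\F_2)$.
\end{itemize}
\end{theorem}

\textbf{This is weaker than Theorem IS.} We do not cover the pair $(3,\F_2)$, nor the pairs with $5\leq n\leq128$, $3\nmid n$ and $|\K|\leq n^5$.

A word of length $5$ has four pairs of adjacent places. We first solve the easier problem in which each pair has its own list of $d$ relations, and then glue the four lists into one. The lists should remove $n/3$, $n/2$, $2n/3$ and $n$ letters from places $2,3,4,5$. The proof of Theorem~C rounds these numbers, at a cost of order $n$ relations. We realize their fractional parts exactly, using two letters at each place.

Removing letters place by place, and forming relations from chains of monomials, are ideas of \cite{ns1}. Passing from one copy of each generator to several, as in Lemma~\ref{three}, comes from \cite{na,opt}. Our strings are the blocks of Kronecker's normal form of a matrix pencil \cite{gant}, and Lemma~\ref{string} is a standard fact about them. Semicontinuity is a usual tool in this subject \cite{ani,popo}. Relations depending on the place also occur in the study of spin chains \cite{mov}.

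\section{Main lemma}

Call a quadruple $(T_1,T_2,T_3,T_4)$ of lists of elements of $V^2$ \emph{complete} if
$$
V^5=T_1V^3+VT_2V^2+V^2T_3V+V^3T_4,
$$
where products denote linear spans. The algebra with relations $T$ is $5$-step nilpotent exactly when $(T,T,T,T)$ is complete. We use two evident facts.

\emph{Openness.} Completeness means that some minor of order $n^5$ is non-zero. So if the lists depend polynomially on $\epsilon$ and are complete at $\epsilon=0$, they are complete for all but finitely many $\epsilon$.

\emph{Rescaling.} Completeness is preserved if we rescale the letters at one place $j$, that is, the second letters in $T_{j-1}$ and the first letters in $T_j$.

The monomial $x_px_q$ is said to lie in \emph{row} $p$ and \emph{column} $q$. Suppose that $t\neq0$ has at most one monomial in each row. Its \emph{head} is its monomial in the earliest row, and its \emph{foot} is its monomial in the latest row. For two such elements, write $t\prec s$ if the foot of $t$ either equals the head of $s$ or lies in a strictly earlier row.

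\begin{lemma}\label{glue}
Let $\K$ be infinite and let the lists $T_j=(t_{j,1},\dots,t_{j,d})$ form a complete quadruple. Suppose that $t_{1,i}\prec t_{2,i}\prec t_{3,i}\prec t_{4,i}$ for all $i$. Then $(S,S,S,S)$ is complete for some list $S$ of $d$ elements.
\end{lemma}

\begin{proof}
We prove the following for $j=4,3,2,1$. After a change of the non-zero coefficients in $T_1,\dots,T_{j-1}$, there is a complete quadruple $(T_1,\dots,T_{j-1},S,\dots,S)$ in which the $i$-th element of $S$ has at most one monomial in each row and has the same head as $t_{j,i}$. For $j=4$ take $S=T_4$.

Suppose that $S$ has been found for $j+1$. Let $g$ be the linear map of $V^2$ which multiplies row $p$ by $\epsilon^{2p}$ for each $p$. Take $t=t_{j,i}$ and the $i$-th element $s$ of $S$. Let $t_0$ be the term of $t$ at its foot, and let $p$ be its row. The element $\hat t=\epsilon^{2p}g^{-1}t$ is polynomial in $\epsilon$ and equals $t_0$ at $\epsilon=0$.

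If the head of $s$ is the foot of $t$, normalize $s$ to contain the term $t_0$ and set
$$
r=s+\hat t-t_0,\qquad \tilde r=\epsilon^{-2p}gr=t+\epsilon^{-2p}g(s-t_0).
$$
Otherwise set
$$
r=s+\epsilon\hat t,\qquad \tilde r=\epsilon^{-2p-1}gr=t+\epsilon^{-2p-1}gs.
$$
In both cases $r$ and $\tilde r$ are polynomial in $\epsilon$, with values $s$ and $t$ at $\epsilon=0$. Let $S'$ and $\tilde S$ be the lists of all the $r$ and all the $\tilde r$. By openness, $(T_1,\dots,T_{j-1},\tilde S,S',\dots,S')$ is complete for some $\epsilon\neq0$. Rescaling place $j$ turns each $\tilde r$ into a multiple of $r$, and otherwise alters only coefficients in $T_{j-1}$. Each $r$ has the same head as $t$ and at most one monomial in each row, so $S'$ serves for $j$.
\end{proof}

\section{Four specific lists}

Fix two letters $y,y'$ and a number $\theta\in\{\frac12,\frac23,1,\frac43,\frac32\}$ with denominator $p$. A \emph{block} is a sequence $u_1,\dots,u_q$ of $q\leq p$ distinct letters. Put $u_i=0$ for all other integers $i$, and let
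$$
b_i=u_iy+u_{i+1}y',\qquad c_i=y'u_i+yu_{i+1}.
$$
The \emph{left $\theta$-string} on the block consists of the $b_i$ with
$$
0\leq i\leq q\ \text{ if }\theta>1,\qquad
0<i<q\ \text{ if $\theta<1$ and $q=p$},\qquad
0\leq i<q\ \text{ otherwise}.
$$
The \emph{right $\theta$-string} consists of the $c_i$ with the same indices. Each has $\lceil\theta q\rceil$ elements. A sequence of $N$ letters is cut into consecutive blocks of length $p$, the last possibly shorter. Its strings then have $\lceil\theta N\rceil$ elements in total.

\begin{lemma}\label{string}
Take the left $\theta$-string on a block $(u_i)$ and the right $(2-\theta)$-string on a block $(v_k)$. All words $u_iyv_k$ and $u_iy'v_k$ vanish modulo the products $bv_k$ and $u_ic$, where $b$ and $c$ run over these strings. The same is true if the coefficients of the strings are replaced by any non-zero scalars.
\end{lemma}

\begin{proof}
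If $b_0$ and $c_0$ are both present, apply $u_iyv_k\equiv-u_iy'v_{k-1}$ and $u_iy'v_k\equiv-u_{i-1}yv_k$ until an index reaches $0$.

Otherwise we may assume that $b_0$ is absent, by reversing words and exchanging $y$ with $y'$. Then the first block has length $p$ and all the $c_k$ are present. For each integer $k$, the terms
$$
u_1y'v_k,\quad u_1yv_{k+1},\quad u_2y'v_{k+1},\quad\dots,\quad u_py'v_{k+p-1},\quad u_pyv_{k+p}
$$
are congruent up to non-zero factors. One of $v_k,\dots,v_{k+p}$ is zero, because the second block has at most $p$ letters. Every word in question occurs in such a sequence.
\end{proof}

For the rest of this section $n\geq7$ and $3\nmid n$, so that $d=(n^2+2)/3$. We identify $x_i$ with $i$. Put
$$
(\tau_1,\tau_2,\tau_3,\tau_4)=\bigl(\tfrac n3,\tfrac n2,\tfrac{2n}3,n\bigr).
$$
For $j=1,2,3$ write $\tau_j=f_j+\theta_j$, where $f_j$ is an integer and $\theta_j\in\{\frac23,1,\frac43,\frac32\}$. Then $1\leq f_1<f_2<f_3$. Split $X$ into
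$$
F_j=\{1,\dots,f_j\},\qquad Y_j=\{f_j+1,f_j+2\},\qquad Q_j=\{f_j+3,\dots,n\}.
$$
The letters of $Y_j$ are named $(y,y')=(f_j+1,f_j+2)$ if $\theta_j>1$, and $(y',y)=(f_j+1,f_j+2)$ if $\theta_j\leq1$. Also put $F_0=Y_0=\varnothing$, $Q_0=F_4=X$, $f_4=n$ and $E_j=\{1,\dots,\lceil\tau_j\rceil\}$. The list $T_j$ consists of
\begin{itemize}
\item[(i)] the monomials $uv$ with $u\in Q_{j-1}$ and $v\in F_j$;
\item[(ii)] for $j\leq3$, the left $\theta_j$-strings on $Q_{j-1}$, taken in increasing order, with the letters $Y_j$;
\item[(iii)] for $j\geq2$, the right $(2-\theta_{j-1})$-strings on $E_j$, taken in any order, with the letters $Y_{j-1}$.
\end{itemize}
No monomial occurs twice in $T_j$, and each element has at most one monomial in each row.

\begin{lemma}\label{count}
Each $T_j$ has exactly $d$ elements.
\end{lemma}

\begin{proof}
We have $|T_1|=\lceil n\tau_1\rceil=d$. For $j\geq2$ put $g=|Q_{j-1}|$ and $\sigma=2-\theta_{j-1}$. Then
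$$
|T_j|=\lceil g\tau_j\rceil+\bigl\lceil\sigma\lceil\tau_j\rceil\bigr\rceil,\qquad
g\tau_j+\sigma\tau_j=(n-\tau_{j-1})\tau_j=n^2/3.
$$
It is enough to see that rounding adds at most $\frac43$, since $n^2/3+\frac43<d+1$. For $j=4$ there is only one rounding. For $j=2$ the number $g=2\lfloor n/3\rfloor$ is even, so $g\tau_2$ is an integer, and each of the other two roundings adds at most $\frac23$. For $j=3$ we have $\sigma\in\{1,\frac12\}$, so $|T_3|=\lceil g\tau_3\rceil+\lceil\sigma\tau_3\rceil$, and we are rounding two multiples of $\frac13$.
\end{proof}

The \emph{classes} at place $j$ are $F_{j-1}$, $Y_{j-1}$ and the blocks of $Q_{j-1}$, where for $j=4$ we take single letters as blocks. The rows of an element of $T_j$ lie in one class, which we call its class. The next lemma shows that $(T_1,T_2,T_3,T_4)$ is complete. Its extra generality is needed only for Theorem~\ref{main}(b).

\begin{lemma}\label{complete}
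Order the classes at each place in any way. Suppose that for every $t\in T_j$ the span of a list $S_j$ contains an element $t+e$, where each row of $e$ lies in $F_{j-1}$ or in a class later than that of $t$. Then $(S_1,S_2,S_3,S_4)$ is complete.
\end{lemma}

\begin{proof}
Otherwise some functional $\phi\neq0$ on $V^5$ annihilates every $V^{j-1}S_jV^{4-j}$. Call a set $W\subseteq V^m$ \emph{null} if $\phi(WV^{5-m})=0$. Let $(C_1,\dots,C_4)$ be the lexicographically last sequence of classes whose product is not null. Put $W_j=C_1\cdots C_j$ and $W_0=\{1\}$. We show by induction on $j$ that
\begin{itemize}
\item[$(\alpha_j)$] $W_{j-1}t$ is null for every $t\in T_j$ of class $C_j$;
\item[$(\beta_j)$] if $C_j=Y_{j-1}$, then $W_jE_j$ is null;
\item[$(\gamma_j)$] $W_jF_j$ is null.
\end{itemize}
Statement $(\gamma_0)$ is vacuous. By $(\gamma_{j-1})$ we have $C_j\neq F_{j-1}$, and $(\alpha_j)$ follows from $(\gamma_{j-1})$ and the choice of the sequence.

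Let $C_j=Y_{j-1}$. If $C_{j-1}$ is a block, then $(\beta_j)$ follows from $(\alpha_{j-1})$, $(\alpha_j)$ and Lemma~\ref{string}. Otherwise $C_{j-1}=Y_{j-2}$, and $W_{j-1}E_{j-1}$ is null by $(\beta_{j-1})$. Since $W_j$ is not null, $Y_{j-1}\not\subseteq E_{j-1}$. Hence $\theta_{j-1}\leq1$ and $y'\in E_{j-1}$, so $W_{j-1}y'$ is null. For each $v\in E_j$ the right strings now contain an element of $yv+y'V$, which gives $(\beta_j)$.

Finally, $(\gamma_j)$ follows from $(\beta_j)$ if $C_j=Y_{j-1}$, and from the monomials (i) if $C_j$ is a block. But $(\gamma_4)$ says that $W_4$ is null, a contradiction.
\end{proof}

\begin{lemma}\label{match}
For suitable orders on $E_2,E_3,E_4$, the lists can be numbered so that $t_{1,i}\prec t_{2,i}\prec t_{3,i}\prec t_{4,i}$ for all $i$.
\end{lemma}

\begin{proof}
For $j=1,2,3$ in turn, we compare the feet of $T_j$ with the heads of $T_{j+1}$. All the feet have columns in $E_j$.

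Rows in $F_j$ contain no heads. In a row of $Q_j$ the first $\lfloor\tau_{j+1}\rfloor$ monomials are heads. Since $\lceil\tau_j\rceil\leq\lfloor\tau_{j+1}\rfloor$, every foot in such a row is a head. In one row of $Y_j$, the columns of the heads form either $E_{j+1}$ or the empty set. In the other row they form a subset of $E_{j+1}$, and reordering $E_{j+1}$ turns it into any subset of the same size. So we can arrange that in every row one of the two sets, feet or heads, contains the other.

Pair off equal feet and heads. Each row is left with only feet or only heads. The remaining heads can be paired greedily with feet in earlier rows, provided that for each $x$ the rows $1,\dots,x$ contain at least as many feet as heads. This is clear for $x\leq f_j$. For $x\geq f_j+2$ it holds because both totals equal $d$ and all feet in later rows are heads.

Let $x=f_j+1$. Row $x$ has at most $\lceil\tau_{j+1}\rceil$ heads, and each row of $Q_{j-1}$ has at least $\lfloor\tau_j\rfloor$ feet. The elements (iii) of $T_j$ lie in rows up to $x$.
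\begin{itemize}
\item For $j=1$, the first two rows have at least $2\lfloor n/3\rfloor\geq\lceil n/2\rceil$ feet.
\item For $j=2$, row $x$ has at most $\lceil n/3\rceil$ heads, and $T_2$ has at least that many elements (iii).
\item For $j=3$ and $n\neq8$, we have $f_2+3\leq x$. Row $f_2+3$ and the elements (iii) supply at least $\lfloor2n/3\rfloor+\lceil n/3\rceil=n$ feet. For $n=8$ there are $6$ heads in row $x$ and $6$ elements (iii).\qedhere
\end{itemize}
\end{proof}

\section{Two special cases}

\begin{lemma}\label{three}
Let $n=3m$, and let $M$ be an $m\times m$ matrix such that $M$ and $I-M$ are invertible. Take generators $a_i,b_i,c_i$ with $1\leq i\leq m$, and put $a_i'=\sum_kM_{ik}a_k$. The algebra $R$ with the $3m^2$ relations
$$
c_ia_j=0,\qquad c_ib_j=b_ia_j,\qquad c_ic_j=b_ib_j-a_i'a_j
$$
is $5$-step nilpotent.
\end{lemma}

\begin{proof}
Let $U_1,U_2,U_3$ be the spans in $R$ of the $a_i$, the $b_i$ and the $c_i$. First we show that $R_3=U_1R_2+R_2U_3$. We work modulo the right-hand side and omit the three subscripts, which stay in their places. We have
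$$
baa=cba=ccb=bbb=ba'a.
$$
As $I-M$ is invertible, all these words vanish. Next, $caa=cab=bca=cca=0$, and so $bcb=bba=cca=0$ and $bab=cbb=ca'a=0$. This accounts for all twelve types of words that neither begin with $a$ nor end with $c$.

As $M$ is invertible, the relations give $U_iU_1\subseteq\sum_{k>i}U_kR_1$ and $U_3U_j\subseteq\sum_{l<j}R_1U_l$. Hence
$$
U_iR_3U_j\subseteq\sum_{k>i}U_kR_3U_j+\sum_{l<j}U_iR_3U_l .
$$
By induction on $j-i$, all these spaces are zero.
\end{proof}

In the next lemma and its proof, $ij$ stands for $x_ix_j$.

\begin{lemma}\label{five}
Let $\K$ be infinite and $n=5$. For suitable $\lambda,\kappa,\epsilon\in\K$, the following nine relations define a $5$-step nilpotent algebra:
\begin{gather*}
51,\qquad 41,\qquad 52,\qquad 42+53,\qquad 31+53,\qquad 22+\kappa\,33+44,\\
21+\lambda\,32+\epsilon\,55,\qquad 43+54+\epsilon\,11,\qquad 23+34+\epsilon\,12+\epsilon\,45 .
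\end{gather*}
\end{lemma}

\begin{proof}
Take $\lambda\neq0,-1$ and $\kappa\neq0$. Multiply $x_1$ at place $1$ and $x_5$ at place $5$ by $\epsilon^{-1}$, and then put $\epsilon=0$. We get a quadruple $(S',S,S,S'')$. Here $S$ is the list without its $\epsilon$-terms, $S'$ retains $11$ and $12$, and $S''$ retains $55$ and $45$. By openness it suffices to prove that this quadruple is complete.

Using $S'$ and $S''$ we can remove the letter $1$ from place $2$ and the letter $5$ from place $4$. It remains to kill the words with middle letters $qxs$, where $q\neq1$ and $s\neq5$. We display only these three letters.

\emph{Step 1: $q\in\{4,5\}$, $s\in\{1,2\}$.} Words containing $51$, $41$ or $52$ vanish. Since $42=31$, we get $442=431=-541=0$ and $422=-532=\lambda^{-1}521=0$. The four remaining words satisfy
$$
-531=421=-\lambda\,432=\lambda\,542=\lambda\,531,
$$
so they vanish too.

\emph{Step 2: $q\in\{2,3\}$, $s\in\{1,2\}$.} By Step 1 we may drop terms with $4$ or $5$ at place $2$. At places $1,2$ we then have the left $\frac23$-strings
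$$
\kappa\,33+22,\quad 23+12\qquad\text{and}\qquad 52,\quad 53+42,
$$
with $y=3$ and $y'=2$. At places $2,3$ we have
$$
31,\qquad 21+\lambda\,32,\qquad 22+\kappa\,33,\qquad 23+34 .
$$
Apart from the term $34$, this is a right $\frac43$-string. So Lemma~\ref{string} gives $qxs=0$ for $x\leq3$, provided that $34s=0$. This applies to $s=1$. It then applies to $s=2$, because $q42=q31=0$. Also $q41=q5s=0$.

\emph{Step 3: $q\in\{4,5\}$, $s\in\{3,4\}$.} This is the mirror image of Step 2, under reversal of words and $i\mapsto6-i$. The strings are $34+45$, $\kappa\,33+44$ and $41$, $42-31$ at places $4,5$, and $53$, $54+43$, $44+\kappa\,33$, $34+23$ at places $3,4$.

\emph{Step 4: $q\in\{2,3\}$, $s\in\{3,4\}$.} Modulo the words already killed, the strings of both Steps 2 and 3 are available. Multiply $x_3$ at places $1$, $3$ and $5$ by $\kappa^{-1}$. This removes $\kappa$ from them and turns the two imperfect elements into $23+\kappa\,34$ and $34+\kappa\,23$. At $\kappa=0$, Lemma~\ref{string} kills the words with $x\leq3$ from the left and those with $x\geq3$ from the right. By openness they vanish for all but finitely many $\kappa$.
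\end{proof}

\section{Proof of Theorem~\ref{main}}

\emph{Part} (c). For $n=1,2,4$ apply Theorem~C to $(1,0,0,0)$, $(1,0,0,1)$ and $(1,1,1,1)$. For $n=3m$ apply Lemma~\ref{three}. If $m=1$, take for $M$ a scalar other than $0$ and $1$. If $m\geq2$, take the companion matrix of $t^m-t+1$.

\medskip
\emph{Part} (a). Let $\K$ be infinite. By (c) and Lemma~\ref{five} we may assume that $n\geq7$ and $3\nmid n$. Lemmas~\ref{count}, \ref{complete} and \ref{match} then verify the hypotheses of Lemma~\ref{glue}, which supplies the relations.

If $\K$ is finite, apply this to its algebraic closure. Some minor of order $n^5$ is then a non-zero polynomial of degree $n^5$ in the coefficients of the $d$ relations. When $|\K|>n^5$, it takes a non-zero value over $\K$.

\medskip
\emph{Part} (b). By (c) we may assume that $3\nmid n$. There is now enough room to glue the lists without a parameter. At place $j$, call a block \emph{early} if it lies in $F_j$. Order the classes as follows: $F_{j-1}$, the early blocks, $Y_{j-1}$, the other blocks. Blocks keep their natural order.

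For $j=4,3,2,1$ and $t\in T_j$ we construct $r_j(t)\in V^2$ such that
\begin{equation}\label{gap}
\text{each row of $r_j(t)-t$ exceeds $f_j$ and is at least $h(t)+3$,}
\end{equation}
where $h(t)$ is the row of the head of $t$. Blocks have at most three letters, so these rows lie in classes later than that of $t$.

Put $r_4(t)=t$, and suppose that $r_{j+1}$ is known. Every monomial $\mu$ occurring in $T_j$ with its row in $Q_j$ is an element (i) of $T_{j+1}$. If the foot of $t\in T_j$ has its row in $Q_j$, pair $t$ with its foot. Obtain $r_j(t)$ from $t$ by replacing each such monomial $\mu$ by $r_{j+1}(\mu)$.

Pair the other $t\in T_j$ bijectively with the other $s\in T_{j+1}$, and put $r_j(t)=t+r_{j+1}(s)$. We impose one condition on this pairing. If $h(t)\geq f_j-1$, then $s$ must be a monomial $uv$ with
$$
f_j+5\leq u\leq f_{j+1}-2,\qquad f_j+3\leq v\leq f_{j+1}.
$$
There are at most $4(f_j+2)\leq4\tau_j+8$ such $t$. There are $(a-6)(a-2)$ such monomials, where $a=f_{j+1}-f_j$, and none of them occurs in $T_j$. We have $a\geq n/6-1$ for $j\leq2$ and $a\geq n/3$ for $j=3$, so for $n\geq130$ there are enough of them. Property \eqref{gap} holds by construction.

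We claim that for each $s\in T_{j+1}$ the span of $r_j(T_j)$ contains an element $r_{j+1}(s)+e$, where the rows of $e$ lie in $F_j\cup Y_j$, and meet $Y_j$ only if the class of $s$ is an early block. Let $t$ be paired with $s$. The element $r_j(t)$ will do, unless $t$ is a binomial whose head $\mu$ also has its row in $Q_j$. In that case $\mu$ is not a foot and its column lies in $Y_j$. So $\mu$ is paired with some $t'$ whose rows lie in $F_j$, and $r_j(t)-r_j(t')$ will do.

Let $S=r_1(T_1)$, a list of $d$ elements. Apply the claim repeatedly, noting that $F_i\cup Y_i\subseteq F_j$ for $i<j$. It shows that every element of the span of $r_j(T_j)$ agrees with an element of the span of $S$ outside the rows $F_j$. By the claim and \eqref{gap}, Lemma~\ref{complete} applies with $S_1=S_2=S_3=S_4=S$. \qed

\section{Concluding remarks and open questions}

For the pairs $(n,\K)$ outside Theorem~\ref{main}, the only argument we know is the computation in \cite{opt}. It was run in characteristics $0$ and $2$, and transferred to odd characteristic by inspecting the leading coefficients of the Gr\"obner bases. That inspection alone does not exclude a division by $p$ during the computation. For instance, $u+v$ and $u-2v$ have the monic basis $u,v$ over $\mathbb Q$ but are proportional modulo $3$. The remaining pairs of odd characteristic therefore deserve a separate check, which we have not made.

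Lemmas~\ref{count} and \ref{complete} hold over every field. For $n\geq7$ with $3\nmid n$, the size of $\K$ matters only in the choice of $\epsilon$ in Lemma~\ref{glue}.

\begin{question}
Can the four lists of Section~$3$ be glued over $\mathbb Z$ for every $n\geq7$ not divisible by $3$?
\end{question}

\begin{thebibliography}{9}

\bibitem{ani}D.~Anick, \emph{Generic algebras and CW complexes}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113}, Princeton Univ. Press, 1987, 247--321.

\bibitem{gant}F.~R.~Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, 1959, Chapter XII.

\bibitem{gosh}E.~Golod and I.~Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{na}N.~Iyudu and S.~Shkarin, \emph{The Golod--Shafarevich inequality for Hilbert series of quadratic algebras and the Anick conjecture}, Proc. Roy. Soc. Edinburgh \textbf{A141} (2011), 609--629.

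\bibitem{ns1}N.~Iyudu and S.~Shkarin, \emph{Asymptotically optimal $k$-step nilpotency of quadratic algebras and the Fibonacci numbers}, Combinatorica; arXiv:1601.00554.

\bibitem{opt}N.~Iyudu and S.~Shkarin, \emph{Optimal $5$-step nilpotent quadratic algebras}, arXiv:1512.08594.

\bibitem{mov}R.~Movassagh, \emph{Eigenvalues and low energy eigenvectors of quantum many-body systems}, arXiv:1211.4908, Chapter 4.

\bibitem{popo}A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\end{thebibliography}
\end{document}
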